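\documentclass[leqno,11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\def\C{\mathbb{C}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\CC{\mathcal C}
\def\OO{\mathcal O}
\def\PP{\mathcal P}
\def\VV{\mathcal V}
\def\WW{\mathcal W}
\def\XX{\mathcal X}
\def\MMM{\mathfrak M}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Num}{Num}
\DeclareMathOperator{\Stab}{Stab}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
\renewcommand{\labelenumi}{(\alph{enumi})}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Alg}[Thm]{Algorithm}
\newtheorem{Ex}[Thm]{Example}
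\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Stable sheaves with minimal cohomology]{On the existence of stable sheaves with minimal cohomology on Enriques surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the cohomology of the general member of every irreducible component of $M^s_{H,Y}(v)$, the moduli space of stable sheaves on an unnodal Enriques surface $Y$, for every Mukai vector $v$ of positive rank and every polarization $H$. The answer is given by a finite algorithm in the Mukai lattice. This sharpens Nuer's non-emptiness theorem and decides the weak Brill--Noether problem on $Y$. The same holds on nodal Enriques surfaces, except for components which are rational curves or uniruled threefolds.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\subsection{Background}
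The first question about a moduli space of sheaves is whether it is empty. For a complex Enriques surface $Y$ and a generic polarization $H$ the answer is known. Building on work of Kim, Yoshioka and Hauzer, Nuer \cite{Nue16a} proved that on an unnodal $Y$ the moduli space $M_{H,Y}(mv_0)$ is non-empty whenever $v_0$ is primitive of positive rank with $v_0^2\geq-1$. Yoshioka then settled the nodal case \cite{Yos17} and the existence of $\mu$-stable bundles \cite{Yos18}. The corresponding results for Bridgeland stable objects are in \cite{Nue16b,Yos16}, and Nuer and Yoshioka classified the walls for these moduli spaces in \cite{NY20}.

Applications usually require more, namely a stable sheaf whose cohomology is as small as possible. By semicontinuity, this is a question about the general member of each component. The \emph{weak Brill--Noether problem} asks when that sheaf has at most one non-zero cohomology group; see \cite{CHN24} for a survey. On an Enriques surface this fails already for line bundles \cite{KL07}. Fatighenti, Papallo and Tufo \cite{FPT26} have recently verified it for explicit families of bundles on nodal Enriques surfaces.

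The closest earlier work concerns K3 surfaces. Coskun, Nuer and Yoshioka \cite{CNY23} attacked the problem in Picard rank one by wall-crossing. Liu \cite{Liu22} gave an algorithm for the cohomology of a \emph{spherical} bundle, which follows its Harder--Narasimhan (HN) filtration from the large volume limit to a stability condition where $\OO[1]$ has the smallest phase. He suggested that this should extend to the general sheaf with any Mukai vector.

In this paper we carry out such a program on Enriques surfaces for all Mukai vectors of positive rank. In particular, we compute the cohomology also when the weak Brill--Noether property fails.

\subsection{Summary of Main Results}
Write $K=K_Y$, and let $M^s_{H,Y}(v,L)$ be the moduli space of Gieseker-stable sheaves with Mukai vector $v$ and determinant $L$. When $v=2v_0$ with $v_0^2=1$, one component, which we call \emph{special}, must be treated separately. For generic $H$ it is the one whose closure contains $A\oplus B(K)$, where $A$ and $B$ are general stable sheaves with Mukai vector $v_0$ and equal determinants. For all other $v$ there is no special component.

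\begin{Thm}\label{main}
Let $Y$ be an Enriques surface, $H$ any polarization, $v$ a Mukai vector of positive rank, and $E$ a general member of an irreducible component $\XX$ of $M^s_{H,Y}(v,L)$. If $Y$ is nodal, assume that $\XX$ is neither a rational curve nor a uniruled threefold.
\begin{enumerate}
\item If $\XX$ is not special, then $h^0(E)$, $h^1(E)$ and $h^2(E)$ are the output of Algorithm \ref{alg}. This is a finite procedure whose only input is $v,L,H$, the group $\Pic(Y)$ with its intersection form, and the classes modulo $2$ of the nodal cycles.
\item If $\XX$ is special, then $h^i(E)=h^i(A)+h^i(A(K))$, and the right-hand side is given by the same algorithm applied to $v_0$.
\end{enumerate}
\end{Thm}

The assumption for nodal $Y$ is automatic unless $v^2=0$ or $2$. We do not treat the components that it excludes. In the setting of \cite{Nue16a} we obtain the following refinement of non-emptiness.

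\begin{Cor}\label{cor}
Let $Y$ be unnodal, $v$ primitive of positive rank with $v^2\geq-1$, and $H$ generic. Let $N$ be the smallest value of $h^1$ given by Algorithm \ref{alg} for the one or two determinants occurring in $M_{H,Y}(v)$. Then $M_{H,Y}(v)$ contains a sheaf with $h^1\leq k$ if and only if $k\geq N$. It contains a sheaf with at most one non-zero cohomology group if and only if $N=\max\{0,-\chi(v)\}$. The number $N$ depends on the numerical classes $v$ and $H$, but not on the surface.
\end{Cor}

We prove Theorem \ref{main}(a) in Section 7. It is deduced from the following description of $E$ at an arbitrary very general Bridgeland stability condition, which we prove in Section 6.

\begin{Thm}\label{structure}
Let $E$ be a very general member of a component as in Theorem \ref{main}(a), and let $\tau\in\Stab^\dagger(Y)$ be very general. With at most one exception, the $\tau$-HN factors of $E$ have the form $S^{a}\oplus S(K)^{a'}$, where $S$ is stable, $v(S)^2<0$ and $|a-a'|\leq 1$. The remaining factor is either stable with Mukai vector of square $v^2$, or a direct sum of $(v^2+1)/2$ stable objects with the same isotropic Mukai vector. The classes of all the factors are computed by repeated application of Algorithm \ref{cross}.
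\end{Thm}

The main difficulty is that many HN factors can reach the same phase on a single wall. In Section 5 we describe their generic extension by a word in the simple objects of that phase, and give rules for rewriting such words. The rules are modelled on the crystal operators of Kashiwara and Saito \cite{KS97} and the reflection functors of \cite{BK12}, adapted to a Serre functor which exchanges $S$ and $S(K)$. For rigid objects on a K3 surface, Liu's local reduction plays the same role. The non-rigid factor is controlled by a classification in Section 4 and by Mukai's lemma. The special component is treated in Section 8.

\section{Review: Moduli spaces of semistable objects}

\subsection*{The algebraic Mukai lattice}
For $E\in D^b(Y)$ we have $v(E)=(r,c,a)$, where $r$ is the rank, $c=c_1(E)\in\Num(Y)$ and $a=\chi(E)-\frac r2$. These vectors form a lattice $\Lambda$ of signature $(2,10)$ with
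\[
\pr{(r,c,a)}{(r',c',a')}=c.c'-ra'-r'a,\qquad \pr EF:=\pr{v(E)}{v(F)}=-\chi(E,F).
\]
Note that $w^2\equiv r(w)\pmod 2$. The \emph{class} of $E$ is $[E]=(r,\det E,\chi(E))\in\Z\oplus\Pic(Y)\oplus\Z$. It is additive, and it distinguishes $E$ from $E(K)$ in odd rank.

A \emph{nodal cycle} is an effective divisor $D$ with $D^2=-2$ and $|D+K|=\varnothing$. There are none if $Y$ is unnodal. A vector $w$ is a \emph{root} if it is \emph{exceptional}, meaning $w^2=-1$, or \emph{spherical}, meaning that $w^2=-2$ and $c\equiv D\pmod 2$ for a nodal cycle $D$.

A primitive isotropic vector $u$ is \emph{point-like} if its components $r$ and $c$ are divisible by $2$. We put $\ell(u)=2$ in this case and $\ell(u)=1$ otherwise. A point-like vector is congruent to $(0,0,1)$ modulo $2\Lambda$, so
\begin{equation}\label{parity}
\pr uw\equiv w^2 \pmod 2\qquad\text{for $u$ point-like and all }w\in\Lambda.
\end{equation}

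\subsection*{Bridgeland stability}
We refer to \cite{Bri08}, \cite{Yos16} and \cite[Section 3]{NY20} for what follows. The central charge $Z$ of any $\sigma\in\Stab^\dagger(Y)$ has negative definite kernel. The map $\sigma\mapsto Z$ is a covering of the space of all such $Z$, suitably oriented, which vanish on no root. Semistability is open in families and is preserved by $-\otimes\OO(K)$. We will repeatedly use the following finiteness property:
\begin{itemize}
\item[(F)] as $Z$ varies in a compact set of central charges with negative definite kernel, only finitely many $w$ with $w^2\geq-2$ have $|Z(w)|$ below a given bound.
\end{itemize}
The mass of an object is bounded on compact sets. Hence its HN filtration changes only finitely often along a compact piecewise algebraic path. We call $\sigma$ \emph{very general} if non-proportional vectors never have $\R$-proportional central charges.

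Let $\beta,\omega\in\Num(Y)_\R$ with $\omega$ ample. There is a stability condition with $Z=\pr{e^{\beta+i\omega}}{-}$, provided that $Z(w)\notin\R_{\leq0}$ for all roots $w$ of positive rank. We rescale $H$ so that $H^2=1$, and write $\sigma_{b,t}$ for the case $(\beta,\omega)=(bH,tH)$. Then
\begin{equation}\label{charge}
Z_{b,t}(r,c,a)=-a+b\,c.H+\tfrac r2(t^2-b^2)+it(c.H-rb).
\end{equation}
Let $E$ be a $\mu_H$-semistable sheaf. The heart of $\sigma_{b,t}$ contains $E$ if $\mu_H(E)>b$, and $E[1]$ otherwise. For $b<\mu_H(v)$ and $t\gg0$, the $\sigma_{b,t}$-(semi)stable objects of the heart with vector $v$ are the Gieseker-(semi)stable sheaves.

\subsection*{Moduli of objects on Enriques surfaces}
Let $\MMM_\sigma(w)$ be the stack of $\sigma$-semistable objects with vector $w$ and fixed phase. Its dimension at a stable object is one less than that of the coarse space. The following results are due to Nuer and Yoshioka. See \cite{Nue16a,Yos17,Yos18} for sheaves, and \cite{Nue16b}, \cite{Yos16} and \cite[Theorem 1.2 and Section 3]{NY20} for complexes.

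\begin{Thm}\label{known}
Let $\sigma\in\Stab^\dagger(Y)$ be very general, and let $u$ be primitive and isotropic.
\begin{enumerate}
\item A vector of negative square is the vector of a stable object if and only if it is a root. For an exceptional root there are two such objects, $S$ and $S(K)$. For a spherical root there is one, $S\cong S(K)$, and $\det S\equiv D+\frac r2K \pmod 2$ for a nodal cycle $D$. In both cases $\Ext^1(S,S)=\Ext^1(S,S(K))=0$.
\item $\dim\MMM_\sigma(w)=w^2$ if $w^2>0$, and $\dim\MMM_\sigma(mu)\leq\lfloor m\ell(u)/2\rfloor$.
\item If $w$ is primitive and $w^2>0$ is odd, then $\MMM_\sigma(w,L)$ is non-empty and irreducible for both determinants $L$.
\item Stable objects with vector $mu$ exist only if $m\ell(u)\leq2$. If $m\ell(u)=1$, they form a curve. If $m\ell(u)=2$, they form a smooth surface and satisfy $P\cong P(K)$. For point-like $u$ this surface is non-empty and irreducible, and $\det P\equiv\frac r2K\pmod2$.
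\end{enumerate}
\end{Thm}

We call the objects in (a), and their direct sums, \emph{rigid}. For a stable rigid $S$ we put
\[
S^{(a)}:=S^{\lceil a/2\rceil}\oplus S(K)^{\lfloor a/2\rfloor}.
\]
We call $S^{(a)}$ \emph{odd} if $S$ is exceptional and $a$ is odd. For a given $\sigma$ and phase, the object $S^{(a)}$ is determined by its class.

Put $e(F)=\ext^1(F,F)+\ext^1(F,F(K))$. For semistable $F$, Serre duality gives
\begin{equation}\label{e}
\tfrac12e(F)=v(F)^2+\hom(F,F)+\hom(F,F(K)).
\end{equation}
In particular, for very general $\sigma$ a semistable object with $e=0$ is rigid. Mukai's lemma on the covering K3 surface \cite[Lemma 2.7]{HMS08} reads as follows.

\begin{Lem}\label{mukai}
Let $A\to F\to B$ be a triangle with $B$ semistable and $\Ext^{i}(A,B)=\Ext^i(A,B(K))=0$ for $i\leq0$. Then $e(A)+e(B)\leq e(F)$. In particular, the HN factors $F_i$ of any object $F$ satisfy $\sum e(F_i)\leq e(F)$.
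\end{Lem}

\subsection*{Generic extensions}
Let $\MMM$ be the stack of objects without negative self-extensions \cite{Lie06}. A \emph{family} is an irreducible closed substack of $\MMM$, and a \emph{component} is an irreducible component of $\MMM$. A component containing a semistable object with vector $w$ has dimension at least $w^2$. From now on, a \emph{general} member of a family is one outside a countable union of proper closed substacks. For statements about cohomology this makes no difference, by semicontinuity.

Suppose that $\Ext^{\geq2}(B,A)=0$ for general $A\in\VV$ and $B\in\WW$. Over the open set where this holds, $\Ext^1(B,A)$ commutes with base change. The extensions $A\to F\to B$ are therefore parametrized locally by a vector bundle, and their closure is a family $\VV*\WW$. If the groups $\Ext^{\geq2}$ from later to earlier terms all vanish, an iterated product does not depend on the bracketing.

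\begin{Lem}\label{type}
For every component $\XX$ and every $\sigma$, there are components $\XX_1,\dots,\XX_k$, whose general members are $\sigma$-semistable of decreasing phases, such that $\XX=\XX_1*\dots*\XX_k$.
\end{Lem}
\begin{proof}
Take a general $E\in\XX$ with HN factors $E_i$, and choose components $\XX_i\ni E_i$. By Serre duality $\Ext^{\geq2}(E_j,E_i)=0$ for $i<j$, so $\XX_1*\dots*\XX_k$ is a family containing $E$. There are only countably many families of this form. As $E$ is general, this one contains $\XX$, and so it equals $\XX$.
\end{proof}

We call $(\XX_1,\dots,\XX_k)$ the \emph{type} of $\XX$ at $\sigma$. The list of the classes and phases of the $\XX_i$ is the \emph{numerical type}.

Finally, consider filtrations $F_\bullet$ of objects $F$ in a heart, with factors $A_i=F_i/F_{i-1}$ satisfying $\Ext^2(F/F_i,A_i)=0$. Suppose that $A_i$ has vector $w_i$ and moves in a stack of dimension $d_i$, and put $w=\sum w_i$. The stack of such filtered objects has dimension at most
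\begin{equation}\label{dim}
\sum d_i+\sum_{i<j}\pr{w_i}{w_j}=\frac12\Big(w^2+\sum_i(2d_i-w_i^2)\Big).
\end{equation}
Equality holds for the HN filtrations with factors in given families.

\section{Review: Walls and reflections}

In Sections 3--5 we fix $\sigma_0\in\Stab^\dagger(Y)$ and a phase $\phi$ such that $\Lambda_0=\{w\in\Lambda: Z(w)\in\R e^{i\pi\phi}\}$ has rank two. Let $\CC$ be the finite length abelian category of $\sigma_0$-semistable objects of phase $\phi$. The word \emph{simple} always refers to $\CC$, and the \emph{constituents} of an object are its Jordan--H\"older factors in $\CC$. We call $w\in\Lambda_0$ \emph{positive} if $Z(w)\in\R_{>0}e^{i\pi\phi}$.

The positive rays can be ordered in two opposite ways. Each order defines stability and HN filtrations in $\CC$. For a given Mukai vector, these agree with the ones for very general stability conditions close to $\sigma_0$ on the corresponding side of the wall. So Theorem \ref{known} applies to both orders. In particular, every positive root is the vector of an object of $\CC$.

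The kernel of $Z$ meets $\Lambda_0\otimes\R$ in a negative line. Hence orthogonal vectors of non-negative square in $\Lambda_0$ are proportional. Moreover, if $w$ is positive with $w^2>0$, then an isotropic $u\in\Lambda_0$ is positive if and only if $\pr wu>0$. For simple objects $T,T'$ we have $\pr T{T'}=\ext^1(T,T')$ unless $T'$ is $T$ or $T(K)$. Thus
\begin{equation}\label{nonneg}
\pr T{T'}\geq0\quad\text{unless $T$ and $T'$ are rigid with the same vector.}
\end{equation}

A \emph{simple root} is the vector of a simple rigid object. By \eqref{nonneg}, a positive root $w$ which is not simple satisfies $\pr ws<0$ for a simple root $s$ among its constituents. Consequently, simple roots can be recognized numerically:
\begin{equation}\label{simple}
\parbox{0.85\textwidth}{a positive root $s$ is simple if and only if $\pr sw\geq0$ for each of the finitely many positive roots $w$ with $|Z(w)|<|Z(s)|$.}
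\end{equation}
Again by \eqref{nonneg}, a simple root is not a positive combination of the vectors of other simple objects. So it spans an extremal ray of the cone generated by $\CC$. There are therefore at most two simple roots, and for a given order each of them is either \emph{highest} or \emph{lowest}.

Let $s$ be a simple root. An \emph{$s$-subobject} or \emph{$s$-quotient} is a non-zero subobject or quotient whose constituents all have vector $s$. Put $n_s(w)=-2\pr ws/s^2$. Let $R_s$ be the autoequivalence of $D^b(Y)$ defined by the triangle
\[
R_sF\to F\to\bigoplus_{S'}\RHom(F,S')^\vee\otimes S',
\]
where $S'$ runs over the one or two simple objects with vector $s$. It is the inverse of the spherical or exceptional twist (see \cite{NY20}), and it commutes with $-\otimes\OO(K)$. We have
\begin{equation}\label{classes}
[R_s^{\pm1}F]=[F]+\pr Fs\sum_{S'}[S'],\qquad v(R_s^{\pm1}F)=v(F)+n_s(F)s.
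\end{equation}
The next lemma is well known; compare \cite{BK12,BM14,NY20}.

\begin{Lem}\label{reflect}
\begin{enumerate}
\item $R_s$ is an equivalence from the objects of $\CC$ without $s$-subobjects to those without $s$-quotients. For $F$ of the first kind there is an exact sequence
\[
0\to\bigoplus S'^{\,\hom(F,S')+\pr Fs}\to R_sF\to F\to\bigoplus S'^{\,\hom(F,S')}\to0.
\]
\item If $s$ is highest and $F$ has no $s$-subobject, then $R_s$ takes the HN filtration of $F$ to the HN filtration of $R_sF$ for the opposite order, and it preserves stability. The same holds for $R_s^{-1}$ if $s$ is lowest and $F$ has no $s$-quotient.
\end{enumerate}
\end{Lem}
\begin{proof}
If $F$ has no $s$-subobject, then $\Ext^2(F,S')=0$, which gives the sequence. Also $\Hom(R_sF,S')=\Hom(F,S'(K)[-1])=0$. The dual argument applies to $R_s^{-1}$, and this proves (a).

For (b), suppose first that $F$ is semistable. Then there is a linear form $\theta$ with $\theta(F)=0$, $\theta(s)>0$, and $\theta\leq0$ on subobjects of $F$. The form $\theta'=\theta\circ R_s^{-1}$ vanishes on $R_sF$ and is negative on $s$. Let $B\subset R_sF$, and let $B'\subset B$ be the kernel of its largest $s$-quotient. Neither $B'$ nor $R_sF/B'$ has an $s$-quotient, so $R_s^{-1}B'\subset F$. Hence $\theta'(B)\leq\theta'(B')\leq0$. If $F$ is stable, equality forces $B=0$ or $B=R_sF$. The general case follows, since $R_s$ reverses the orientation of $\Lambda_0$. The last statement is dual.
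\end{proof}

\section{Classification of minimal classes}

Let $w_0^2=1$, let $\sigma$ be very general, and take general $A,B\in\MMM_\sigma(w_0,L_0)$. The object $F=A\oplus B(K)$ has $\Ext^2(F,F)=0$, so $\MMM$ is smooth of dimension $4$ at $F$. By Theorem \ref{known}(c), these objects lie on a unique component, which we call \emph{special} for $\sigma$.

\begin{Def}
A component with $\sigma$-stable general member is \emph{ordinary} for $\sigma$ if it is not special and, when $Y$ is nodal, its coarse space is neither a rational curve nor a uniruled threefold.
\end{Def}

The reflections of Lemma \ref{reflect}(b) take ordinary components to ordinary components. Following \cite{BM14}, we call a positive $w\in\Lambda_0$ with $w^2\geq0$ \emph{minimal} if $\pr ws\geq0$ for all simple roots $s$. By \eqref{nonneg}, an object with minimal vector pairs non-negatively with every object of $\CC$.

The next result is essentially the classification of totally semistable walls in \cite{NY20}. We need it one component at a time, so we include a proof.

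\begin{Prop}\label{minimal}
Let $\XX$ be a component whose general member $F\in\CC$ has minimal vector $w$. Suppose that $\XX$ is ordinary for one of the two orders.
\begin{enumerate}
\item If there is no point-like $u\in\Lambda_0$ with $\pr wu=1$, then $F$ is simple and $\XX$ is ordinary for both orders.
\item Otherwise $\Lambda_0$ has only one positive root $s$. It is exceptional, and $w=s+nu$ with $u$ point-like, $\pr su=1$ and $n=(w^2+1)/2$. The general stable object with vector $u$ is simple. Let $\PP$ be the family of direct sums of $n$ such objects. Then $\XX=\PP*S$ if $s$ is highest and $\XX=S*\PP$ if $s$ is lowest, where $S$ is the simple object with class $[F]-[\PP]$.
\end{enumerate}
\end{Prop}
\begin{proof}
Filter $F$ as follows. Given $F_{i-1}$, choose a simple $T_i\subset F/F_{i-1}$. Let $A_i=F_i/F_{i-1}$ be the largest subobject of $F/F_{i-1}$ whose constituents are all $T_i$ or $T_i(K)$. Then $\Ext^2(F/F_i,A_i)=\Hom(A_i(K),F/F_i)^\vee=0$, so \eqref{dim} gives
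\begin{equation}\label{count}
w^2\leq2\dim\XX-w^2\leq\sum(2d_i-w_i^2).
\end{equation}
Each $A_i$ is semistable for both orders. By Theorem \ref{known},
\begin{equation}\label{terms}
2d_i-w_i^2\leq
\begin{cases}
-(a-a')^2&\text{if }A_i=S^a\oplus S(K)^{a'}\text{ with $S$ exceptional},\\
0&\text{if }A_i=S^a\text{ with $S$ spherical},\\
2\lfloor m\ell(u)/2\rfloor&\text{if }w_i=mu\text{ with $u$ primitive isotropic},\\
w_i^2&\text{if }w_i^2>0.
\end{cases}
\end{equation}
Being stable, $F$ is indecomposable, and it is simple as soon as all its constituents lie on one ray.

\emph{Case 1: $w^2=0$.} By \eqref{parity} we are in (a). Since $\sum\pr w{w_i}=0$, every constituent is orthogonal to $w$. The non-rigid constituents are then proportional to $w$, so they have no extensions with the rigid ones. Thus either $F$ is simple or all its constituents are rigid. In the latter case \eqref{count} shows that $\dim\XX=0$, and that $a=a'$ for each exceptional $A_i$. By Theorem \ref{known}(d), $w$ is primitive and the coarse space of $\XX$ is a curve. If $Y$ is unnodal, the equalities $a=a'$ make $w$ divisible by $2$, a contradiction. If $Y$ is nodal, the curve is dominated by a space of iterated extensions of rigid objects. It is therefore rational, contrary to assumption.

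\emph{Case 2: $\pr wu=1$ for a point-like $u\in\Lambda_0$.} Then $w^2=2n-1$ with $n\geq1$. The vector $s=w-nu$ has $s^2=-1$, $\pr su=1$ and $\pr ws=n-1$. The lattice $\Z u+\Z s$ is unimodular, so it equals $\Lambda_0$. As $(xu+ys)^2=y(2x-y)$, its only roots are $\pm s$. If $-s$ is positive, then minimality gives $n=1$, and we replace $(u,s)$ by $(u+2s,-s)$. So we may assume that $s$ is positive, and hence simple. Then $u$ is minimal, and the general stable object with vector $u$ is simple by Case 1.

Suppose that $s$ is highest; the other case is dual. A general extension of $S$ by $P_1\oplus\dots\oplus P_n$ has no quotient $P_i$. Its proper subobjects thus have vectors proportional to $u$, so it is stable. By \eqref{dim}, $\dim\PP*S=2n-1=w^2$. Theorem \ref{known}(c) now gives $\XX=\PP*S$.

\emph{Case 3: $w^2>0$ and there is no such $u$.} Then $\pr wu\geq\ell(u)$ for every positive primitive isotropic $u$. Together with \eqref{nonneg} and minimality, this shows that each bound in \eqref{terms} is at most $\pr w{w_i}$. These numbers add up to $w^2$, so equality holds everywhere.

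If $w_i^2>0$ for some $i$, we get $\pr{w_i}{w_j}=0$ for all $j\neq i$. Then $A_i$ is a direct summand of $F$, so $F=A_i$ is simple. Assume that there is no such $i$; we will reach a contradiction. The equalities say the following. Every rigid $A_i$ is orthogonal to $w$, and $a=a'$ if it is exceptional. Every isotropic $w_i=mu$ has $m\ell(u)$ even and $\pr wu=\ell(u)$.

Suppose first that no $A_i$ is rigid. Then $w=mu+m'u'$, where $u,u'$ span the two isotropic rays. With $k=\pr u{u'}$ we have $m'k=\ell(u)$ and $mk=\ell(u')$. Since $m\ell(u)$ is even, $\ell(u)$ and $\ell(u')$ cannot both be $1$. By \eqref{parity} $k$ is even, so $k=2$ and both vectors are point-like. Then one of $\pm\frac12(u-u')$ is a positive root, and it pairs negatively with $u$ or $u'$. This contradicts \eqref{nonneg}.

So a simple root $s\perp w$ occurs, and it is unique. The reflection in $s$ exchanges the two positive isotropic rays, so by \eqref{nonneg} only one of them occurs. Write $w=mu+js$ and $k=\pr us$. Then $jk=\ell(u)$ and $mk=-js^2$.

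Suppose that $s$ is spherical. The case $j=2$ would give $k=1$ with $u$ point-like, against \eqref{parity}. So $j=1$ and $w^2=m\ell(u)=2$. The filtration has two factors, $S$ and an object $A$ with vector $mu$. Either $A$ is simple, or it is an extension of $T$ by $T$ or $T(K)$, where $T$ moves in a curve and $\ext^1\leq2$. In both cases $A$ depends on at most two parameters. The coarse space of $\XX$ is a threefold dominated by a vector bundle over this parameter space. It is therefore uniruled, contrary to assumption.

Suppose that $s$ is exceptional. Then $j$ is even, so $j=m=\ell(u)=2$ and $k=1$. Thus $w=2w_0$, where $w_0=s+u$ is as in Case 2. There is exactly one rigid $A_i$, namely $S^{(2)}$. If $s$ is highest, stability forces it to be the last factor. So $F$ is an extension of $S^{(2)}$ by an object with two constituents of vector $u$. Such objects with isomorphic constituents form a stack of dimension at most $1$, so equality in \eqref{count} makes the constituents distinct and general. Hence $\XX=\PP*S^{(2)}$, with $\PP$ the family of sums of two general objects of vector $u$. By Case 2 this family contains the general sums $A\oplus B(K)$, so $\XX$ is special. If $s$ is lowest, we find in the same way that $\XX=S^{(2)}*\PP$ is special. This is the required contradiction.

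It remains to show in (a) that $\XX$ is not special for the opposite order. Let $w=2w_0$ with $w_0^2=1$. If the general stable objects with vector $w_0$ are simple, the special components for the two orders coincide. Otherwise $w_0$ is as in Case 2, and the special components are the four-dimensional families $\PP*S^{(2)}$ and $S^{(2)}*\PP$. Neither has a simple member.
\end{proof}

\section{Generic extensions on a wall}

For each simple root $s$, choose one simple object $S$ with vector $s$. A \emph{letter} is either one of the objects $S^{(a)}$, or a family $\PP$ of one of two kinds:
\begin{itemize}
\item a component whose general member is simple and not rigid;
\item the family of direct sums of $n$ general simple objects with a given point-like vector.
\end{itemize}
A \emph{left word} $X_1X_2\cdots X_k$ is a sequence of letters, at most one of them non-rigid, with the following property: if $X_i=S^{(a)}$, then the general member of $X_{i+1}\cdots X_k$ has no $s$-subobject. It denotes the family $X_1*(X_2*(\cdots*X_k))$, and the property guarantees that this family is defined. Dually, a \emph{right word} denotes $((X_1*\cdots)*X_{k-1})*X_k$, and the part to the left of a letter $S^{(a)}$ is required to have no $s$-quotient. Letters $S^{(0)}$ are omitted. Everything in this section has a dual version, proved by reversing the arrows.

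\begin{Lem}\label{rules}
Let $\VV$ be a family in $\CC$ whose general member has no $s$-quotient. Suppose that the general member of $\VV*S^{(c)}$ has no $s$-subobject, and put $N=n_s(\VV)$. Then
\begin{align}
S^{(a)}*(\VV*S^{(c)})&=(S^{(b)}*\VV)*S^{(a+c-b)},\qquad b=\min\{a,N-c\},\label{rule1}\\
R_s(\VV*S^{(c)})&=S^{(N-c)}*\VV.\label{rule2}
\end{align}
The general member of $S^{(b)}*\VV$ has no $s$-quotient. In both identities, the two sides have the same number of odd letters.
\end{Lem}
\begin{proof}
We treat exceptional $s$. For spherical $s$ the proof is the same with the index $j$ dropped. Put $S_0=S$ and $S_1=S(K)$, and for an integer $x$ put $x_0=\lceil x/2\rceil$ and $x_1=\lfloor x/2\rfloor$. A general $F\in\VV$ has neither $s$-subobjects nor $s$-quotients. So $V_j=\Ext^1(S_j,F)$ has dimension $N/2$, and it is dual to $\Ext^1(F,S_{1-j})$.

An extension $G$ of $S^{(c)}$ by $F$ is given by maps $\alpha_j:\C^{c_j}\to V_j$. It has no $s$-subobject exactly when both are injective. There is an exact sequence
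\[
0\to\Ext^1(G,S_{1-j})\to V_j^\vee\xrightarrow{\ \alpha_j^\vee\ }\C^{c_j}.
\]
An object with a filtration with factors $S^{(a)},F,S^{(c)}$ is therefore given by two complexes
\[
\C^{c_j}\xrightarrow{\ \alpha_j\ }V_j\xrightarrow{\ \beta_j\ }\C^{a_{1-j}}\qquad(j=0,1).
\]
The same description results from starting with the extension of $F$ by $S^{(a)}$. That extension has no $s$-quotient exactly when both $\beta_j$ are surjective.

On the left of \eqref{rule1} we choose $\alpha$ generally, and then $\beta$ generally. Note that $N/2-c_j=(N-c)_{1-j}$. If $a\leq N-c$, both $\beta_j$ are surjective. The complexes with $\alpha_j$ injective and $\beta_j$ surjective form an irreducible variety, so we could equally have chosen $\beta$ first. This is \eqref{rule1} with $b=a$.

If $a>N-c$, then $\beta_j$ has rank $b_{1-j}$. Our object is then the direct sum of $\bigoplus S_j^{a_j-b_j}$ and the object given by general exact sequences $0\to\C^{c_j}\to V_j\to\C^{b_{1-j}}\to0$. The same object is given by general surjections $\beta_j:V_j\to\C^{b_{1-j}}$ together with surjections $\C^{c_j+a_j-b_j}\to\ker\beta_j$. Since $c_j+a_j-b_j=(a+c-b)_j$, it is a general member of the right-hand side.

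By Lemma \ref{reflect}(a), $R_s$ takes a general $G$ to an extension of $F$ by $S^{(N-c)}$ without $s$-quotients. Dually, $R_s^{-1}$ takes any such extension to an extension of $S^{(c)}$ by $F$. This proves \eqref{rule2}. The count of odd letters holds because $N$ is even.
\end{proof}

\begin{Prop}\label{words}
Let $\WW$ be a family given by a left or right word, and let $s$ be a simple root. From the classes of the letters one can compute:
\begin{enumerate}
\item a decomposition $\WW=\VV*S^{(c)}$, where $\VV$ is given by a word and its general member has no $s$-quotient, and also the dual decomposition $\WW=S^{(a)}*\VV'$;
\item both a left word and a right word for $\WW$;
\item a word for $R_s\WW$ if the general member of $\WW$ has no $s$-subobject, and a word for $R_s^{-1}\WW$ if it has no $s$-quotient.
\end{enumerate}
These operations preserve the non-rigid letter and the total number of odd letters.
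\end{Prop}
\begin{proof}
Start with a left word $X_1\cdots X_k$. We construct the first decomposition in (a) for the tails of the word, from right to left, beginning with $\VV=0$ and $c=0$. Suppose that $X_{i+1}\cdots X_k=\VV*S^{(c)}$. If $X_i=S^{(a)}$, apply \eqref{rule1}. Otherwise $\Ext^2(S^{(c)},X_i)=0$ and $X_i$ has no $s$-quotient, and we use
\begin{equation}\label{assoc}
X_i*(\VV*S^{(c)})=(X_i*\VV)*S^{(c)}.
\end{equation}
The result is again a left word, because the general member of each new tail is a subobject of the general member of the old one.

Suppose next that $\WW\neq0$ and that $c=0$ for every simple root. A simple quotient of the general member of $\WW$ is then a constituent $P$ of a non-rigid letter $X_i=\PP$. Put $\VV=X_{i+1}\cdots X_k$. The earlier letters have no maps to $P$, so the general member of $\PP*\VV$ surjects onto $P$. This means that $\Ext^1(\VV,P)=0$, so $\pr\VV\PP=0$. Thus $\PP*\VV=\VV*\PP$, both being families of direct sums. As in \eqref{assoc}, we can now move $\PP$ to the right end of the word.

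So we can always split off a non-zero letter on the right. By induction on the length, this converts a left word into a right word. Together with the dual procedure, this proves (a) and (b). Part (c) follows from (a) and \eqref{rule2}.
\end{proof}

\begin{Ex}
Let $F$ be a half-pencil, and suppose that $S=\OO(K)[1]$ and $T=\OO(F)$ are simple. Their vectors $s,t$ satisfy $\pr st=1$. By \eqref{rule2}, $R_t(S^{(k-1)}*T^{(k-2)})=T^{(k)}*S^{(k-1)}$, and similarly with $S$ and $T$ exchanged. So $T^{(k)}*S^{(k-1)}$ is an exceptional object with the class of $\OO(kF)$. Its largest $s$-quotient contains $\OO(K)[1]$ exactly $\lfloor k/2\rfloor$ times and $\OO[1]$ exactly $\lfloor(k-1)/2\rfloor$ times. These are the familiar values of $h^1(kF)$ and $h^1(kF+K)$; see \cite{KL07}.
\end{Ex}

\section{The Harder--Narasimhan filtration of the general stable object}

Let $\XX$ be a component which is ordinary for some very general $\sigma$. Let $E\in\XX$ be general and put $v=v(E)$.

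\begin{Def}
The type of $\XX$ at a very general stability condition is \emph{admissible} if the following holds. All its factors have the form $S^{(a)}$, and at most one of these is odd, except that for $v^2\geq0$ there is one further factor, the \emph{core}. The core is either
\begin{itemize}
\item[(I)] an ordinary component whose general member $F$ has $v(F)^2=v^2$ and $e(F)=e(E)$, or
\item[(II)] the family of direct sums of $n=(v^2+1)/2$ general stable objects with a point-like vector.
\end{itemize}
\end{Def}

The type of $\XX$ at $\sigma$ is admissible. In case (II) the rank of $E$ is odd, so by \eqref{e} the core again has $e=4n=e(E)$. In case (I) the ranks of $E$ and of the core have the same parity, so there is no odd factor.

Consider a point $\sigma_0$ at which all the lattices $\Lambda_0$ have rank at most two, and nearby very general points $\sigma_+$ and $\sigma_-$. The factors of the type at $\sigma_0$ are products of consecutive factors of the type at $\sigma_+$. We call them \emph{blocks}. The type at $\sigma_-$ is the concatenation of the types of the blocks at $\sigma_-$. Nothing happens to a block unless its lattice has rank two and $\sigma_\pm$ induce opposite orders on it. For such a block we proceed as follows.

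\begin{Alg}\label{cross}
The input is the numerical type of a block at $\sigma_+$, taken from an admissible type. Find the simple roots by \eqref{simple}, and follow classes through reflections by \eqref{classes}.

\emph{Step 1 (reduce).} Pick a rigid factor, with root $w$. If $w$ is simple, this factor is the first or the last; delete it. Otherwise choose a simple root $s$ with $\pr ws<0$, and delete the factor on the ray of $s$ if there is one. Apply $R_s$ to all factors if $s$ is highest, and $R_s^{-1}$ if $s$ is lowest. Reverse the order and continue with the same factor. When no rigid factor remains, reflect the core, if present, in the same way until its vector is minimal. Proposition \ref{minimal} expresses the result as a word $\PP$, $\PP S^{(1)}$ or $S^{(1)}\PP$. If there is no core, take the empty word.

\emph{Step 2 (rebuild).} Undo the reflections and deletions of Step 1 in reverse order, using Proposition \ref{words}. A deleted first factor is put in front of a left word, and a deleted last factor at the end of a right word. This gives a word for the block.

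\emph{Step 3 (read off).} Now use the order of $\sigma_-$, and let $\lambda$ be the number of constituents of the block. If there is a highest simple root $s$, write the family as $S^{(a)}*\VV'$ by Proposition \ref{words}(a). Record $S^{(a)}$, replace the family by $R_s\VV'$, and reverse the order. Do this $\lambda$ times, or until no simple root is highest. Then undo the reflections, both on what remains and on the recorded objects. Treat the remainder in the same way from the other end, using lowest roots and $R_s^{-1}$.

The output consists of the classes of the non-zero recorded objects and of the final remainder, if it is non-zero.
\end{Alg}

\begin{Prop}\label{step}
If the type of $\XX$ at $\sigma_+$ is admissible, then so is its type at $\sigma_-$, and Algorithm \ref{cross} computes the numerical type at $\sigma_-$.
\end{Prop}
\begin{proof}
By Lemma \ref{reflect}(b), each move of Step 1 produces the type of a component. Each reflection lowers $|Z(w)|$ by at least $|Z(s)|$, so Step 1 ends. For a core of kind (II), we apply Proposition \ref{minimal}(a) to its summands and obtain a letter $\PP$.

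Over all blocks together, at most one odd letter arises. Indeed, Proposition \ref{minimal}(b) creates one only from a core of kind (I), and then there was none before. We choose the objects $S$ of Section 5 to match this letter. Step 2 then gives words for the blocks with at most one odd letter in total. If $v^2\geq0$, exactly one of them contains a non-rigid letter $\PP$, and its general member $P$ has $e(P)=e(E)$.

We claim that all the constituents of $P$ lie in the same $\sigma_-$-HN factor $F$ of $E$. This needs proof only if $P=P_1\oplus\dots\oplus P_n$. The ordered $n$-tuples $(P_i)$ form an irreducible family, and the block is built from them by generic extensions. So the position of the HN factor containing $P_i$ is generically constant. By symmetry it does not depend on $i$.

Filter $F$ as in the proof of Proposition \ref{minimal}. Each constituent of $P$ is one of the factors $A_i$, so Lemma \ref{mukai} gives $e(F)\geq e(P)=e(E)$. If the block of the core is unchanged, we let $F$ be the core, and again $e(F)=e(E)$. Applying the same lemma to $E$, we see that $e(F)=e(E)$ and that every other $\sigma_-$-HN factor of $E$ is rigid. If $v^2<0$, then $e(E)=0$ and all the factors are rigid.

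By Lemma \ref{reflect}(b), the non-zero objects recorded in Step 3 are $\sigma_-$-HN factors. Conversely, take a rigid factor with root $w$. As in Step 1, fewer than $\lambda$ reflections carry $w$ to a simple root, since each of them lowers the number of constituents. Consecutive reflections use different simple roots, and the simple root finally reached differs from the last one used. Hence these roots are either all highest or all lowest when their turn comes. So the factor is recorded in one of the two halves of Step 3. It follows that every rigid factor has the form $S^{(a)}$, that at most one is odd, and that the final remainder is $F$ or zero.

It remains to show that $F$ is a core when its block changes. Reflections preserve both kinds of core, so we may assume that $w=v(F)$ is minimal. The object $F$ is still a general member of a word containing $\PP$. Write $w=p+z$, where $p=v(P)$ and $z$ is the sum of the vectors of the rigid constituents. By minimality,
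\begin{equation}\label{lower}
w^2=p^2+\pr pz+\pr wz\geq p^2+\pr pz .
\end{equation}
If $\pr pz=0$, then $P$ has no extensions with the rigid constituents, so $F=P\oplus F'$ with $e(F')=0$. A non-zero $F'$ would have negative square by \eqref{e}, which contradicts the semistability of $F$. So $F=P$ in this case.

Suppose that $p^2=v^2$. Then there are no odd letters, so $w^2\equiv p^2\pmod2$. From $e(F)=e(P)$ and \eqref{e} we get $w^2+1\leq p^2+2$, and hence $w^2\leq p^2$. By \eqref{lower}, $F=P$. This is a core of kind (I), by Proposition \ref{minimal}(a).

Otherwise $p=nu$ with $v^2=2n-1$. Now $e(F)=4n$, so $n\pr uz\leq w^2\leq2n-1$. If $\pr uz=0$, then $F=P$ is of kind (II). If $\pr uz=1$, then $\pr wu=1$. So $\Lambda_0$ has a single positive root $s$, as in Proposition \ref{minimal}(b), and $z=s$. Then $w=s+nu$ is primitive of odd square $v^2$, and $F$ is of kind (I).
\end{proof}

Call a piecewise algebraic path in $\Stab^\dagger(Y)$ \emph{generic} if each piece contains a very general point, and all the lattices $\Lambda_0$ at interior points have rank at most two. The points violating the second condition lie in countably many subsets of codimension two. So any polygonal path becomes generic after a very general small perturbation of its inner vertices.

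\begin{Thm}\label{HN}
At every very general $\tau\in\Stab^\dagger(Y)$ the type of $\XX$ is admissible. Its numerical type is computed from $[E]$ and from the central charges along a generic path from $\sigma$ to $\tau$, by finitely many applications of Algorithm \ref{cross}.
\end{Thm}
\begin{proof}
Given the current type, move along the path to the first point where one of the following happens. Either two adjacent factors reach the same phase, or the central charge of a factor becomes a real multiple, greater than one, of $Z(w)$ for a non-proportional $w$ with $w^2\geq-2$. By (F), locating this point is a finite search. Before it, neither the type nor its admissibility changes. At this point apply Proposition \ref{step}. Only finitely many types occur along the path, and each of them gives finitely many such points.
\end{proof}

Since Gieseker-stable sheaves are stable near the large volume limit, Theorem \ref{structure} follows.

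\section{$h^i(E)$ for general $E\in M^s_{H,Y}(v)$}

The central charge $Z_{0,1}$ vanishes on $\OO$. As in \cite{Liu22}, we read off cohomology just below this point.

\begin{Lem}\label{hole}
There is $\eta>0$ with the following properties.
\begin{enumerate}
\item Let $0\leq b<\eta$ and $t>1-\eta$. If $w^2\geq-2$, $r(w)>0$ and $Z_{b,t}(w)\in\R_{\leq0}$, then $b=0$, $t\leq1$ and $w=v(\OO)$.
\item For $1-\eta<t<1$, the stability conditions $\sigma_{b,t}$ with $0<b<\eta$ have a limit $\sigma_*\in\Stab^\dagger(Y)$ as $b\to0$. The objects $\OO[1]$ and $\OO(K)[1]$ are stable for all of these, and they are $\sigma_*$-stable of phase $0$.
\end{enumerate}
\end{Lem}
\begin{proof}
Take $\eta<\frac14$ smaller than every positive value of $c.H$ for $c\in\Num(Y)$. In (a) we have $c.H=rb$ and $a\geq\frac r2(t^2+b^2)$. So
\[
-2\leq w^2\leq(c^2-r^2b^2)-r^2t^2,
\]
and $c^2\leq r^2b^2$ by the Hodge index theorem. Since $t^2>\frac12$, this forces $r=1$ and $w^2=-1$. Then $c.H=b$ gives $b=0$. Next $c^2>-1$ gives $c=0$, and (a) follows.

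By (a), $\sigma_{b,t}$ is defined for $0<b<\eta$ and $t>1-\eta$. Also $Z_{0,t}$ vanishes on no root of non-zero rank for $t\neq1$ in this range. A root of rank zero killed by one $Z_{0,t}$ would be killed by all of them, which is impossible for $t\gg0$. The covering property therefore gives $\sigma_*$.

For $b=0$ and $t>1$, the object $\OO[1]$ is stable, since $\OO$ is a $\mu_H$-stable bundle of slope zero. Suppose that it becomes strictly semistable at a point with $0\leq b<\eta$ and $|t-1|<\eta$. A stable factor then has a vector $w$ with $|Z(w)|<|Z(\OO)|$. The right-hand side tends to $0$ with $\eta$, so for small $\eta$ property (F) gives $Z_{0,1}(w)=0$. Then $w$ is a root, so $w=\pm v(\OO)$, a contradiction.
\end{proof}

Fix $t_*\in(1-\eta,1)$ and the corresponding $\sigma_*$.

\begin{Prop}\label{read}
Let $G$ be an object which lies in the heart of $\sigma_{b,t_*}$ for all small $b>0$. Then the $\sigma_*$-HN factors of $G$ have phases in $[0,1]$, and the factor of phase $0$ is
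\[
\OO(K)[1]^{\,m}\oplus\OO[1]^{\,m'},\qquad m=\hom(G,\OO(K)[1]),\quad m'=\hom(G,\OO[1]).
\]
If it is non-zero, it is the last HN factor for all stability conditions near $\sigma_*$.
\end{Prop}
\begin{proof}
By (F), the HN filtration of $G$ at $\sigma_{b,t_*}$ is constant for small $b>0$, as are the vectors of the stable factors. It refines the filtration at $\sigma_*$. Let $Q$ be a stable factor whose phase tends to $0$. Then $Z_{0,t_*}(Q)\in\R_{>0}$, so $c_1(Q).H=0$. As $Z_{b,t_*}(Q)$ has positive imaginary part, \eqref{charge} shows that $Q$ has negative rank. Lemma \ref{hole}(a) gives $v(Q)=-v(\OO)$. Thus $\chi(Q,\OO[1])=1$, and by stability $Q$ is $\OO[1]$ or $\OO(K)[1]$. There are no extensions among these two objects, and the factors of positive phase admit no maps to them. This gives the formula. The last claim follows from the openness of stability.
\end{proof}

\begin{Alg}\label{alg}
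The input is $v=(r,c,a)$ with $r>0$, together with $L$ and $H$. Put $\chi=a+\frac r2$.

\emph{Step 1.} Choose $b_0<\min\{0,\mu_H(v)\}$ and $0<b_1<\eta$. Choose $T\geq2$ so large that $\sigma_{b_0,T}$-(semi)stability is Gieseker-(semi)stability for $v$, and also for $v/2$ if this lies in $\Lambda$. Take the polygonal path
\[
(b_0,T)\to(b_1,T)\to(b_1,t_*)\to(0,t_*).
\]
Make it generic by a small perturbation of the two inner vertices in the space of all $(\beta,\omega)$, for instance to points with algebraically independent coordinates.

\emph{Step 2.} Start with the numerical type consisting of the single class $(r,L,\chi)$. Transport it along the path by Algorithm \ref{cross}, as in Theorem \ref{HN}.

\emph{Step 3.} Consider the last factor of the type just before the end point. If $c.H>0$, let $m$ be the multiplicity of $\OO(K)[1]$ in this factor, and output
\[
(h^0,h^1,h^2)=(\chi+m,\ m,\ 0).
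\]
If $c.H\leq0$, let $m$ be the multiplicity of $\OO(K)$ in it, and output
\[
(h^0,h^1,h^2)=(0,\ m-\chi,\ m),
\]
except that the output for the class of $\OO$ is $(1,0,0)$.
\end{Alg}

We call a component of $M^s_{H,Y}(v)$ \emph{special} if it is special for the stability conditions just after the starting point of this path. For generic $H$, this agrees with the definition in the introduction. In general, $A$ and $B$ are semistable sheaves which are stable for these stability conditions.

\begin{Thm}\label{cohomology}
Let $\XX$ be a component with class $(r,L,\chi)$ which is ordinary just after the starting point of the path. Then its general member $E$ has the cohomology given by Algorithm \ref{alg}.
\end{Thm}
\begin{proof}
The object $E$ is semistable at the starting point, so it is a Gieseker-semistable sheaf. The path ends at $\sigma_*$. By Theorem \ref{HN}, Step 2 computes the numerical type of $\XX$ near $\sigma_*$, and hence its rigid factors.

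If $c.H>0$, then $H^2(E)=0$. Proposition \ref{read} applies to $G=E$, and gives $m=\ext^1(E,\OO(K))=h^1(E)$.

If $c.H\leq0$, it applies to $G=E[1]$, and gives $m=\hom(E,\OO(K))=h^2(E)$. Suppose that $E$ has a section. Semistability then gives $c.H=0$ and $\chi\geq r$. So $-2\leq v^2=c^2+r^2-2r\chi\leq-r^2$, which forces $r=1$ and $E=\OO$.

In both cases Riemann--Roch gives the remaining number.
\end{proof}

A Gieseker-stable sheaf stays stable just after the starting point, so this proves Theorem \ref{main}(a). Corollary \ref{cor} follows from semicontinuity and the non-emptiness theorem of \cite{Nue16a}, because $h^0$ and $h^2$ of a stable sheaf are never both non-zero.

\section{The special component}

\begin{proof}[Proof of Theorem \ref{main}(b)]
Let $\XX$ be special, and let $F=A\oplus B(K)\in\XX$ with $A$ and $B$ general. The component containing $A$ and $B$ is ordinary, so Theorem \ref{cohomology} computes $h^i(F)=h^i(A)+h^i(A(K))$. We must show that a general $E\in\XX$ has the same cohomology. Put $\epsilon=0$ if $c.H>0$, and $\epsilon=1$ otherwise.

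Take a very general $\tau$ close to $\sigma_{b,t_*}$, with $b>0$ small. By Proposition \ref{read}, the HN factors of $F[\epsilon]$ have phases at least that of $\OO[1]$. These phases lie in an interval of length less than one. By Theorem \ref{HN}, $A$ and $B$ have the same admissible type at $\tau$. So the rigid HN factors of $F$ have the form $S^{(2a)}$, and each contributes $2d_i-w_i^2=0$ to \eqref{dim}.

The remaining factor of $F$ is the sum of two cores. If they are of kind (I), it lies on a special component, with $d_i=w_i^2=4$. If they are of kind (II), it is a sum of two general objects with point-like vector, with $d_i=2$ and $w_i^2=0$. In both cases $2d_i-w_i^2=4$.

By \eqref{dim}, the iterated extensions of these factors form a family of dimension $\frac12(4+4)=4$ through $F$. Since $\MMM$ is smooth of dimension $4$ at $F$, this family is $\XX$. So $E$ and $F$ have the same numerical type at $\tau$ and the same rigid factors. Therefore
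\[
\hom(E[\epsilon],\OO(K)[1])=\hom(F[\epsilon],\OO(K)[1]).
\]
As in the proof of Theorem \ref{cohomology}, this number determines all the $h^i$.
\end{proof}

\begin{Rem}
Since the last HN factor is of the form $S^{(a)}$ whenever it is rigid, Proposition \ref{read} also shows that $|h^i(E)-h^i(E(K))|\leq1$ for every $E$ as in Theorem \ref{main}. In even rank there are no odd factors, and $E$ and $E(K)$ have the same cohomology.
\end{Rem}

\end{document}
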